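\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\begin{document}

\title{Large Families of Spectrally Constrained Sequence Sets with Optimal Cross-Correlation for All Odd Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ye, Zhou, Liu, Tang and Fan obtained $\tilde F(N)$ sets of unimodular spectrally constrained sequences (SCSs) with optimal cross-correlation, where $\tilde F(N)$ is the largest number of rows of a circular Florentine rectangle (CFR) on $N$ symbols. The standard guarantee on $\tilde F(N)$ is only two when $3$ divides $N$, and their asymptotic optimality theorem assumes that $\tilde F(N)$ tends to infinity. We prove that $\tilde F(N)\ge\exp(c\sqrt{\log N})$ for every large odd $N$. This removes the assumption and gives that many optimal zero correlation zone sets, whatever the factorization of $N$. For even $N$ we obtain equally many sets with twice the optimal cross-correlation. For a class of spectral constraints we show that $\tilde F(N)$ is the exact maximum number of sets, and that the factor two is asymptotically best possible.
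\end{abstract}

\section{Introduction}
\subsection{Background}
A transmitter that shares its band with other systems must leave some carriers empty. Its signatures should still have constant envelope and low correlation, and there should be many of them. Correlation bounds for such spectrally constrained sequences (SCSs) were derived by Tsai, Chung and Shiu \cite{tsai} and by Liu, Guan, Parampalli and Hu \cite{liu}. Tian, Xu and Li \cite{tian} gave families whose size is limited by a smallest prime factor.

Ye, Zhou, Liu, Tang and Fan \cite{ye} connected the problem with circular Florentine rectangles (CFRs). For length $NP$, with $N$ admissible carriers out of every $P$, they constructed $\tilde F(N)$ optimal zero correlation zone (ZCZ) sets whose inter-set correlation meets their lower bound. Here $\tilde F(N)$ is the maximum number of rows of a CFR on $N$ symbols. For $P=N+1$, their Theorem 4 gives asymptotic optimality for the bound of \cite{liu}, provided that $\tilde F(N)\to\infty$.

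\subsection{Motivations and Contributions}
One has $\tilde F(N)=1$ for even $N$, and $\tilde F(N)\ge p-1$ where $p$ is the least prime factor of $N$ \cite{song}. This is still the general bound used in recent sequence constructions \cite{wang}. CFRs are equivalent to cyclic difference matrices, or to mutually orthogonal orthomorphisms of $\Z_N$. That literature supplies a few more rows for many multiples of $3$, and cyclotomic constructions for special orders \cite{ge,evans}. Approximate group-invariant packings are studied in \cite{chee}. We know of no earlier lower bound that tends to infinity over all odd $N$, or even over the powers of $3$.

Our results are as follows, with $c>0$ an absolute constant.
\begin{itemize}
\item $\tilde F(N)\ge\exp(c\sqrt{\log N})$ for every large odd $N$ (\textit{Theorem \ref{th:cfr}}).
\item For every large $N$ and every spectral constraint allowed in \cite{ye}, there are at least $\exp(c\sqrt{\log N})$ optimal unimodular ZCZ SCS sets. Their inter-set correlation is optimal for odd $N$, and at most twice the lower bound for even $N$ (\textit{Theorem \ref{th:scs}}). Asymptotic optimality holds along all odd $N$ (\textit{Corollary \ref{cor:opt}}).
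\item If the admissible carriers lie within less than half of each period, then no unimodular design has more than $\tilde F(N)$ sets with optimal inter-set correlation (\textit{Theorem \ref{th:upper}}). Hence a statement covering all these spectral constraints needs both CFRs and odd $N$.
\end{itemize}

The passage from CFRs to sequences is due to \cite{ye}. The main new ingredient is \textit{Theorem \ref{th:frame}}, an algebraic construction of approximate difference matrices that survive a change of modulus. We then make these matrices exact by absorption, in the spirit of Keevash \cite{keevash}. The grid in \textit{Lemma \ref{lem:move}} adapts a booster of Delcourt, Kelly and Postle \cite{dkp}. Filling blocks with idempotent arrays \cite{jung} and truncating transversal designs \cite{wilson} are classical. A loss of a factor two at even orders also occurs for the perfect sequences of Zhang and Vinterbo \cite{zv}.

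\subsection{Organization}
Section II collects definitions and tools. Section III proves the upper bound. Section IV constructs approximate difference matrices, and Section V completes them to CFRs. Section VI derives the sequence sets, and Section VII lists what remains open.

\section{Preliminaries}
We use the following notation.
\begin{itemize}
\item $\omega_L=e^{2\pi\sqrt{-1}/L}$, and $x^*$ is the complex conjugate of $x$.
\item $\T=\mathbb R/\Z$, with Lebesgue measure $\mu$. We identify $z\in\Z_N$ with $z/N\in\T$.
\item $[x]=\lfloor x+1/2\rfloor$, and $\|x\|=|x-[x]|$.
\item $\Z_N^\circ=\{z\in\Z_N:2z\ne0\}$. A set $S$ is \emph{symmetric} if $S=-S$.
\item All implied constants are absolute.
\end{itemize}

\subsection{Spectrally Constrained Sequences}
For a sequence $U=(u_n)$ of length $L$, put $\hat u_f=L^{-1/2}\sum_nu_n\omega_L^{-fn}$. The periodic correlation is
\[
\theta_{U,V}(\tau)=\sum_nu_nv_{n+\tau}^*=\sum_f\hat u_f\hat v_f^*\omega_L^{-f\tau}.
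\]
Throughout, $L=NP$ with $P>N\ge 2$. We fix $\mathcal I\subset\Z_P$ with complement $\{l_0<\dots<l_{N-1}\}$, and put
\[
\Omega=\{s+aP:s\in\mathcal I,\ a\in\Z_N\}.
\]
An \emph{SCS} has $\hat u_f=0$ on $\Omega$ and $|\hat u_f|^2=P/N$ elsewhere. It is \emph{unimodular} if all $|u_n|=1$. A set of sequences has \emph{ZCZ width} $Z$ if all its correlations vanish for $0\le\tau<Z$, apart from the in-phase autocorrelations.

For several sets, $\theta_c$ is the largest correlation magnitude between sequences from different sets, over all shifts. For a single family, $\theta_{\max}$ is the largest correlation magnitude other than the in-phase autocorrelations. The known bounds \cite{ye,tsai,liu}, for ZCZ sets of size $M$ and families of size $K$, read
\begin{equation}\label{eq:bounds}
\theta_c\ge P,\qquad MZ\le N^2,\qquad
\theta_{\max}\ge\theta_{opti}=P\sqrt{\frac{(K-1)L+|\Omega|}{KL-1}}.
\end{equation}

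\subsection{Interleaved Sequences}
Let $g$ be a permutation of $\Z_N$, and let $h=(h_t)$ be unimodular. As in \cite{ye}, define an SCS $U[g,h]$ by
\[
\hat u_{Pr+l_t}=\sqrt{P/N}\,h_t\,\omega_N^{rg(t)}\qquad(0\le r,t<N).
\]
Summing over $r$ gives $u_n=h_t\omega_L^{l_tn}$, where $g(t)\equiv-n\pmod N$. So $U[g,h]$ is unimodular. The same summation gives
\begin{equation}\label{eq:corr}
\theta_{U[g,h],U[g',h']}(\tau)=P\sum_{t:\ g(t)-g'(t)\equiv\tau\ (N)}h_t(h'_t)^*\omega_L^{-l_t\tau}.
\end{equation}

\subsection{Difference Sets and Orthogonal Arrays}
We use three published results.
\begin{itemize}
\item For every prime power $Q$ and $M=Q^2+Q+1$, there is a \emph{Singer set} $B\subset\Z_M$ of size $Q+1$, in which each nonzero residue occurs exactly once as a difference \cite{singer}.
\item For large $x$, there is a prime in $[x-x^{0.525},x]$ \cite{bhp}.
\item For large $n$, there are at least $n^{1/91}/3$ mutually orthogonal Latin squares of order $n$ \cite{ces}.
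\end{itemize}
Every nontrivial character sum over a Singer set has modulus $\sqrt Q$. Expanding an interval in characters therefore gives, for each arc $I\subset\T$,
\begin{equation}\label{eq:equi}
|\{\beta\in B:\beta/M\in I\}|=|B|\mu(I)+O(\sqrt Q\log M).
\end{equation}

An array \emph{lists} a set $E$ of ordered pairs if any two of its rows show each member of $E$ exactly once, and no other pair. An \emph{orthogonal array} lists all ordered pairs of symbols. An \emph{idempotent array} lists all ordered pairs of distinct symbols.

\begin{lemma}\label{lem:flex}
Let $k$ be large, and put $A=100\cdot3^{15}$.
\begin{enumerate}
\item For $n\ge k^{100}$, there are orthogonal and idempotent arrays with $k$ rows on $n$ symbols.
\item Let $v\ge k^A$. From the ordered pairs of distinct elements of a $v$-set, delete both orientations of any $15$ or fewer unordered pairs. Then some array with $k$ rows lists the remaining pairs.
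\end{enumerate}
\end{lemma}
\begin{IEEEproof}
By \cite{ces}, there is an orthogonal array with $k+1$ rows. Take the $n$ columns having a fixed symbol in the last row, and rename the symbols in each other row so that these columns become constant. Deleting them and the last row leaves an idempotent array.

For 2), we first show that for large $n$, the complete graph $K_n$ minus an edge decomposes into cliques of order at least $n^{1/3}$. Choose a prime $p\in[2\sqrt n,4\sqrt n]$. Write $n-2=sp+n_1+n_2$ with $p\le n_1+n_2<2p$ and $|n_1-n_2|\le1$. In $\F_p^2$, take $s$ whole vertical lines, together with $n_1$, $n_2$ and $2$ points on three more vertical lines. The lines of the plane partition the pairs of these $n$ points. One line carries the two special points. Every other line that meets the set carries at least $\min\{s,(p-1)/2\}\ge n^{1/3}$ points.

Now delete the given pairs one at a time, each from the clique that currently contains it. All resulting cliques have order at least $k^{100}$. Place an idempotent array on each.
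\end{IEEEproof}

\subsection{Circular Florentine Rectangles}
The rows of a CFR are permutations $\pi_i$ of $\Z_N$. For distinct symbols $a,a'$ and each $d$, at most one row may have $a'$ cyclically $d$ places after $a$. With $g_i=\pi_i^{-1}$, this says that $g_i(a')-g_i(a)\ne g_j(a')-g_j(a)$ for $i\ne j$. Thus
\begin{equation}\label{eq:cfr}
\text{the $\pi_i$ form a CFR}\iff g_i-g_j\text{ is a permutation for all }i\ne j.
\end{equation}

A \emph{column} is a vector $x\in\Z_N^k$. It \emph{covers} $x_i-x_j$ in the row pair $(i,j)$, where $i<j$. A \emph{packing} is a collection of columns that, in each row pair, cover distinct elements of $\Z_N^\circ$. The uncovered elements of $\Z_N^\circ$ are the \emph{holes} of that row pair. All row pairs have equally many holes.

\section{An Upper Bound on the Number of SCS Sets}
\begin{theorem}\label{th:upper}
Suppose that $l_{N-1}-l_0<P/2$, and let $p$ be the least divisor of $P$ greater than $2$. If $K\ge2$ nonempty sets of unimodular SCSs satisfy
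\[
\theta_c<2P\cos\frac{\pi}{2p},
\]
then $K\le\tilde F(N)$. In particular, this holds if $\theta_c<\sqrt3P$.
\end{theorem}
\begin{IEEEproof}
Consider $\phi(a)=\sum_tc_t\omega_P^{l_ta}$ on $\Z_P$, with at least two nonzero coefficients. Let $c_\alpha$ and $c_\beta$ be the first and last of them. No other pair in the support has difference $l_\beta-l_\alpha$ modulo $P$. So the nonnegative function $\max|\phi|^2-|\phi|^2$ has a Fourier coefficient of modulus $|c_\alpha c_\beta|$. Its mean is at least that large, which gives
\begin{equation}\label{eq:peak}
\max|\phi|^2\ge\sum_t|c_t|^2+|c_\alpha c_\beta|.
\end{equation}

Let $U$ be a unimodular SCS, and put $B_t(n)=\sum_r\hat u_{Pr+l_t}\omega_N^{rn}$ for $n\in\Z_N$. Then
\[
u_{n+Na}=L^{-1/2}\sum_t\omega_L^{l_tn}B_t(n)\,\omega_P^{l_ta}.
\]
This has constant modulus in $a$. By (\ref{eq:peak}), exactly one $B_t(n)$ is nonzero for each $n$. None of the $N$ functions $B_t$ vanishes identically. Hence each $B_t$ is supported at a single point $-g(t)$, and $g$ is a permutation. Fourier inversion gives $U=U[g,h]$ for some $h$.

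Choose one sequence from each set. Suppose that for two of them, $g-g'$ takes a value $\tau_0$ exactly $\lambda\ge2$ times. Apply (\ref{eq:corr}) at the shifts $\tau_0-Na$. If $\lambda\ge3$, then (\ref{eq:peak}) gives $\theta_c\ge2P$. If $\lambda=2$, the magnitudes are $P|1+\zeta\omega_P^{da}|$ with $|\zeta|=1$ and $0<d<P/2$. The order of $\omega_P^d$ is at least $p$, so one of these magnitudes is at least $2P\cos(\pi/2p)$. Both cases contradict the hypothesis. Therefore every $g-g'$ is a permutation, and (\ref{eq:cfr}) applies.
\end{IEEEproof}

\section{A Framework for Approximate Difference Matrices}
Suppose that integer columns have distinct differences modulo $M$, and we read them modulo a nearby number. Each difference is displaced according to how often it wraps around $M$. Little is lost if this winding number is constant on long intervals. We arrange this by making the winding number recoverable from the leading digits of the difference.

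In this section $b$ is large, $q\ge2^{100b}$ is prime, and $m=q^{3b+1}$. Rows are indexed by the integers $0\le i<2^b$, with binary digits $i_1,\dots,i_b$.

\begin{construction}\label{con:forms}
Take $3b+1$ variables $\xi=(w,(u_t,p_t,r_t)_{1\le t\le b})$. Give row $i$ the following $2b+1$ integer linear forms:
\begin{align*}
X_0(i)&=\sum_ti_tu_t,\\
X_{2t-1}(i)&=i_tw+\sum_{l<t}i_lu_l+ip_t+i^2r_t,\\
X_{2t}(i)&=\begin{cases}ir_t,&i_t=1,\\-p_t-ir_t,&i_t=0.\end{cases}
\end{align*}
For fixed $i\ne j$, write $D_\nu=X_\nu(i)-X_\nu(j)$, $d_t=i_t-j_t$ and $\mathcal T=\{t:d_t\ne0\}$.
\end{construction}

The terms in $p_t,r_t$ have a singular difference exactly when $i_t\ne j_t$. This is modelled on Lenz's configuration of two orthogonal circles.

\begin{lemma}\label{lem:decode}
The forms $D_0,\dots,D_{2b}$ are linearly independent modulo $q$. Moreover, there are integers $\gamma_{t\nu}$, for $t\in\mathcal T$, such that
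\[
u_t=\sum_\nu\gamma_{t\nu}D_\nu,\qquad\sum_\nu|\gamma_{t\nu}|\le2^{b+2},\qquad
\sum_{t\in\mathcal T}d_t\gamma_{t\nu}=\begin{cases}1,&\nu=0,\\0,&\nu>0.\end{cases}
\]
\end{lemma}
\begin{IEEEproof}
For $t\in\mathcal T$ we have $D_{2t}=d_t(p_t+(i+j)r_t)$, and hence
\[
E_t:=D_{2t-1}-d_t(i-j)D_{2t}=d_tw+\sum_{l<t}d_lu_l.
\]
Let $t_1=\min\mathcal T$. Then $E_{t_1}=d_{t_1}w$, so
\[
S_t:=E_t-d_td_{t_1}E_{t_1}=\sum_{l<t}d_lu_l.
\]
Let $t^+$ be the successor of $t$ in $\mathcal T$, and put $S_{t^+}=D_0$ for the last $t$. Then $u_t=d_t(S_{t^+}-S_t)$, which defines the $\gamma_{t\nu}$. The size bound follows from $1+|i-j|\le2^b$. The last identity follows by telescoping, since $S_{t_1}$ is the zero combination.

The $|\mathcal T|+1$ forms $D_0$ and $E_t$ involve only the $|\mathcal T|+1$ variables $w$ and $u_t$ $(t\in\mathcal T)$, and they determine these variables. So they can take arbitrary values modulo $q$. For $t\in\mathcal T$, we can then prescribe $D_{2t}$ through $p_t$. For $t\notin\mathcal T$, we have $D_{2t}=\pm(i-j)r_t$, and $p_t$ has coefficient $i-j$ in $D_{2t-1}$. As $q>2^b$, both forms can be prescribed through $r_t$ and $p_t$. Thus $(D_0,\dots,D_{2b})$ is surjective modulo $q$.
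\end{IEEEproof}

\begin{theorem}\label{th:frame}
There are sets $\Sigma_{ij}\subset[-b/2,b/2]$, for $i\ne j$, with the following properties.
\begin{enumerate}
\item Each $\Sigma_{ij}$ is a union of at most $m$ intervals and contains exactly one point of every coset of $\Z$.
\item For every real $\Lambda\ge m^{20}$, there is a symmetric set $\mathcal Y\subset\Z^{2^b}$ with $|\mathcal Y|\ge(1-q^{-1/2})\Lambda$ such that, for all $i\ne j$, the numbers $y_i-y_j$ $(y\in\mathcal Y)$ are distinct and
\[
y_i-y_j+[-1,1]\subset\Lambda\Sigma_{ij}.
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
\emph{The sets.} For fixed $i\ne j$, put $c_t=\sum_\nu\gamma_{t\nu}q^\nu$. By \textit{Lemma \ref{lem:decode}}, $|c_t|\le2^{b+2}q^{2b}$ and $\sum_{t\in\mathcal T}d_tc_t=1$. Define
\[
\Phi(x)=\sum_{t\in\mathcal T}d_t[c_tx],\qquad\Sigma_{ij}=\{x\in\mathbb R:\Phi(x)=0\}.
\]
The function $\Phi$ is integer valued, with $\Phi(x+1)=\Phi(x)+1$ and $|\Phi(x)-x|\le b/2$. It has $O(b^22^bq^{2b})$ jumps in $[-b/2,b/2]$. This proves 1).

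\emph{The columns.} Append $b$ forms over $\F_q$ to each row, obtaining square matrices $A_i$ of order $3b+1$. By \textit{Lemma \ref{lem:decode}}, $\det(A_i-A_j)$ is a nonzero polynomial of degree $b$ in the new coefficients. The product of these polynomials has degree less than $q$. We can therefore choose the new forms so that every $A_i-A_j$ is invertible.

By \cite{bhp}, choose a prime $Q$ such that $M=Q^2+Q+1$ satisfies $|M/\Lambda-1|\le\Lambda^{-1/5}$. Let $B\subset\{0,\dots,M-1\}$ be a Singer set. The \emph{type} of $\beta\in B$ is the vector in $\F_q^{3b+1}$ formed by the first $3b+1$ base-$q$ digits of $\beta/M$. By (\ref{eq:equi}), we can select the same number $n_0=(1-O(1/q))Q/m$ of points of each type. Since $n_0\ge2^{100b}$, there is an orthogonal array with $2^b$ rows on $n_0$ symbols.

Represent the entries of $\xi\in\F_q^{3b+1}$ by integers in $(-q/2,q/2)$. Call $\xi$ \emph{admissible} if $\xi\ne0$ and $|u_t|\le q/2-2^{b+3}$ for every $t$. Keep one vector from each admissible pair $\pm\xi$. For each kept $\xi$ and each $\sigma\in\{0,\dots,q-1\}^{3b+1}$, place the orthogonal array so that row $i$ uses the selected points of type $A_i\xi+\sigma$.

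This gives columns $(\beta_i)$. The types in rows $i$ and $j$ are different and determine $(\xi,\sigma)$. Reversing them would require $-\xi$, which was not kept. By the Singer property, all the residues $\pm(\beta_i-\beta_j)$ are distinct modulo $M$.

Lift $\beta_i$ to the integer $y_i\equiv\beta_i\pmod M$ with
\[
qy_i/M\in X_0(i)+\sigma_0+[0,1),
\]
where $X_0(i)$ is evaluated in $\Z$. Let $\mathcal Y$ consist of these columns $y$ and their negatives. Their differences in rows $i,j$ are distinct, and
\[
|\mathcal Y|=(1-O(b2^b/q))m^2n_0^2\ge(1-q^{-1/2})\Lambda.
\]

\emph{Location of the differences.} Take one of the lifted columns, and put $x=(y_i-y_j)/M$. The choice of lifts and types gives
\[
|x-D_0/q|<1/q,\qquad\|q^\nu x-D_\nu/q\|<1/q\quad(0\le\nu\le2b).
\]
By \textit{Lemma \ref{lem:decode}}, $\|c_tx-u_t/q\|\le2^{b+2}/q$ for $t\in\mathcal T$. If $|x'-x|\le1/m$, it follows that $\|c_tx'-u_t/q\|<2^{b+3}/q$. Admissibility now gives
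\[
\bigl|c_tx'-[c_tx']-u_t/q\bigr|<2^{b+3}/q,
\]
and shows that $c_tx'$ is not a half-integer. Multiply by $d_t$ and sum. Since $\sum d_tc_t=1$ and $\sum d_tu_t=D_0$, we obtain
\[
|x'-\Phi(x')-D_0/q|<b2^{b+3}/q.
\]
Hence $|\Phi(x')|<1$, so $\Phi(x')=0$. Also $\Phi(-x')=-\Phi(x')=0$. Finally, every point of $(y_i-y_j+[-1,1])/\Lambda$ is within $b\Lambda^{-1/5}+1/\Lambda\le1/m$ of $x$. This proves 2).
\end{IEEEproof}

We apply the theorem at two scales, in the following form. Let $s$ be a positive integer with $\Lambda=N/s\ge m^{20}$. For $z\in\Z_s$, define the \emph{tile}
\[
\Theta_{ij}(z)=(z+\Sigma_{ij})/s\subset\T.
\]
For fixed $i,j$, the $s$ tiles partition $\T$. Each has measure $1/s$, consists of at most $m$ arcs, and lies within $b/(2s)$ of $z/s$. For $0\le\beta<s$, write $\bar\beta=\lfloor\Lambda\beta\rfloor$.

\begin{corollary}\label{cor:tile}
For fixed $\beta,\beta'$ and $i\ne j$, the elements $(\bar\beta+y_i)-(\bar\beta'+y_j)$, for $y\in\mathcal Y$, are distinct in $\Z_N$ and lie in $\Theta_{ij}(\beta-\beta')$.
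\end{corollary}
\begin{IEEEproof}
The number $\bar\beta-\bar\beta'$ is within $1$ of $\Lambda(\beta-\beta')$. No two points of $\Lambda\Sigma_{ij}$ are congruent modulo $N$.
\end{IEEEproof}

\section{Construction of CFRs of Every Large Odd Order}
\begin{theorem}\label{th:cfr}
There is an absolute constant $c>0$ such that, for every sufficiently large $N$, there is a packing over $\Z_N$ with no holes and at least $\exp(c\sqrt{\log N})+1$ rows. Consequently,
\[
\tilde F(N)\ge\exp(c\sqrt{\log N})\qquad\text{for all sufficiently large odd }N.
\]
\end{theorem}

The proof occupies this section. Let $k$ be a large prime. With $A$ as in \textit{Lemma \ref{lem:flex}}, choose
\[
v\in[k^A,2k^A]\text{ prime},\quad b=\lceil\log_2v\rceil,\quad\kappa=v^{25},\quad
q\in[\kappa^{12},2\kappa^{12}]\text{ prime},\quad m=q^{3b+1}.
\]
Then $q\ge2^{100b}$ and $\log m=O(\log^2k)$. By Bertrand's postulate, it suffices to find a packing with $k$ rows and no holes whenever $N\ge m^{40}$.

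\subsection{A Reserve of Releasable Differences}
Put
\[
R=\{x\in\T:\|\kappa^\nu x\|\le1/\kappa\text{ for some }\nu\in\{0,1,2,3\}\}.
\]
This set is symmetric, has measure at most $8/\kappa$, and is a union of at most $2\kappa^3$ arcs. It has the following property:
\begin{equation}\label{eq:four}
\text{for any }a_0,\dots,a_3\in\T,\text{ some arc $I$ of length $\kappa^{-4}$ has all }I-a_\nu\subset R.
\end{equation}
Indeed, let $I$ consist of the points whose $(\nu+1)$-th base-$\kappa$ digit equals that of $a_\nu$, for $0\le\nu\le3$.

\begin{lemma}\label{lem:reserve}
There are a symmetric union $W\subset\T$ of at most $m^2$ arcs, with $\mu(W)\le9v^2/\kappa$, and a family of $v$-subsets of $\Z_N$, called reserve blocks, with the following properties.
\begin{enumerate}
\item The differences of ordered pairs of distinct points, taken over all blocks, are distinct and lie in $W$. There are at least $(1-\kappa^{-6})\mu(W)N$ of them.
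\item Each block has at most one pair $\pm z$ of differences in $R$.
\item The set $R^*$ of block differences lying in $R$ contains all but at most $\kappa^{-5}N$ elements of $R\cap\Z_N$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Take $s=\kappa^6$, and measure distances cyclically modulo $s$. At most $9s/\kappa$ residues lie within $2b$ of $sR$. Let $C$ be the set of integers $z$ with $b<z<s/2-b$ that lie within $b$ of $sR$.

For each $z\in C$, choose $\beta_0,\dots,\beta_{v-1}\in\Z_s$ with $\beta_0-\beta_1=z$. We require the other ordered differences, those with $\{i,j\}\ne\{0,1\}$, to be at distance more than $2b$ from $sR$. We also require them to be at distance more than $b$ from one another, across all the tuples.

These choices can be made greedily. For a new entry $\beta$, two differences $\beta-\beta_i$ and $\beta-\beta_j$ are already more than $b$ apart. Comparisons of $\beta-\beta_i$ with $\beta_j-\beta$ exclude $O(bv^2)$ values. Comparisons with $sR$ and with earlier differences exclude $O(bv^3s/\kappa)$ values. The total is less than $s$.

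Let $W$ be the union of the tiles $\pm\Theta_{ij}(\beta_i-\beta_j)$, over all tuples and all $i<j$. The tiles $\Theta_{01}(z)$, for $z\in C$, are disjoint and lie in $(0,1/2)$. Every tile with $(i,j)\ne(0,1)$ misses $R$ and all the other tiles, by the separation conditions. So $\mu(W)=|C|v(v-1)/s\le9v^2/\kappa$, and $W$ consists of at most $ms\le m^2$ arcs.

Take as blocks the sets $\{\bar\beta_i+y_i:0\le i<v\}$, over all tuples and all $y\in\mathcal Y$. \textit{Corollary \ref{cor:tile}} gives 1) and 2). The tiles $\pm\Theta_{01}(z)$ cover $R$, except within $2b/s$ of $0$ and $1/2$. Thus at most $\kappa^{-6}N+m^2+8bN/s+2$ elements of $R\cap\Z_N$ are missed, which gives 3).
\end{IEEEproof}

Place an idempotent array with $k$ rows on each reserve block. These columns cover the block differences in every row pair. By \textit{Lemma \ref{lem:flex}} and property 2), we may at any time \emph{release} a pair $\pm z\subset R^*$, by replacing the array on its block. This creates the holes $\pm z$ in every row pair and changes no other hole. Different pairs can be released independently.

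\subsection{Covering Almost All Differences}
\begin{lemma}\label{lem:almost}
The reserve columns extend to a packing in which the holes of each row pair form a symmetric set of size at most $3\kappa^{-5}N$.
\end{lemma}
\begin{IEEEproof}
Choose $Q=v^\ell\in[m^6,m^7)$. Put $s=Q^2+Q+1$, and take a Singer set $B\subset\Z_s$. Let $W'$ be the $(b/s)$-neighbourhood of $W$. Join distinct $\beta,\beta'\in B$ in a graph $\Gamma$ if $(\beta-\beta')/s\in W'$. By (\ref{eq:equi}), $\Gamma$ has maximum degree at most $10v^2Q/\kappa$.

Identify $Q$ points of $B$ with the affine space $\F_v^\ell$ by a uniformly random bijection. Call a line \emph{bad} if it contains more than $15$ edges of $\Gamma$. A bad line contains a forest with six edges. There are at most $v^{12}$ possible forests on a line. Exposing their vertices with parents before children shows that a given line is bad with probability at most
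\[
v^{12}(11v^2/\kappa)^6\le\kappa^{-5}.
\]
Fix a bijection for which at most this proportion of the lines is bad.

Let $E$ be the set of ordered pairs of distinct points that lie on a good line and are not edges of $\Gamma$. At most $\mu(W)s+O(bm^2)$ residues $z$ have $z/s\in W'$. The Singer property therefore gives
\[
|E|\ge(1-\mu(W)-2\kappa^{-5})s.
\]
Applying \textit{Lemma \ref{lem:flex}} to each good line, we obtain an array with $k$ rows that lists $E$.

Let $\mathcal Y$ correspond to $\Lambda=N/s$. Replace each column $(\beta_i)$ of the array by the columns $(\bar\beta_i+y_i)_{0\le i<k}$, for $y\in\mathcal Y$. In a fixed row pair, different members of $E$ give different tiles, and these tiles miss $W$. By \textit{Corollary \ref{cor:tile}}, the new differences are distinct and avoid those of the reserve.

The involution $(\beta,\beta',y)\mapsto(\beta',\beta,-y)$ of $E\times\mathcal Y$ has no fixed point and negates the difference. So the new differences form a symmetric subset of $\Z_N^\circ$. Together with the reserve, at least $(1-\kappa^{-6})(1-2\kappa^{-5})N$ elements are covered in each row pair.
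\end{IEEEproof}

\subsection{Moving Two Holes}
Call an element of $R^*$ \emph{available} if it has been neither released nor set aside for later release. Elements are always set aside together with their negatives. We shall check below that
\begin{equation}\label{eq:budget}
\text{at most $k^6\kappa^{-5}N$ elements of $R\cap\Z_N$ are ever unavailable.}
\end{equation}

All remaining random variables are independent, and each is uniform on the points of $\Z_N$ in an arc of length $\kappa^{-4}$. We use two estimates for affine forms in these variables.
\begin{itemize}
\item A form with values in $R$ and some coefficient $\pm1$ is unavailable with probability at most $2k^6/\kappa$.
\item A form with some coefficient $\pm1$ or $\pm2$ vanishes with probability at most $4\kappa^4/N$.
\end{itemize}
Hence any $k^3$ events of the first kind and $k^7$ events of the second kind can be avoided simultaneously. We call such a choice \emph{generic}.

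Suppose that the $k(k-1)$ differences of a column $x$ are distinct unreleased elements of $R^*$. To \emph{open} $x$, release them all and add the columns
\[
(x_{a+ld})_{l\in\Z_k},\qquad a\in\Z_k,\quad d\in\Z_k\setminus\{0\},\quad(a,d)\ne(0,1).
\]
Since $k$ is prime, these columns together with $x$ form an idempotent array on the entries of $x$. The net effect is to create exactly one hole, $x_i-x_j$, in each row pair $(i,j)$.

\begin{lemma}\label{lem:move}
Let $z_1,z_2$ be distinct holes of the row pair $(i,j)$. Let $z_3,z_4\in R^*$ be set aside and unreleased, with $z_3\ne\pm z_4$ and $z_1+z_2=z_3+z_4$. Then the holes $z_1,z_2$ can be replaced by $z_3,z_4$ without changing any other hole. This releases $\pm z_3,\pm z_4$ and some available elements, at most $2k^3$ elements in all.
\end{lemma}
\begin{IEEEproof}
Put $\alpha=z_1$, $\alpha'=z_4$, $\beta=0$ and $\beta'=z_1-z_3$. Then
\[
\alpha-\beta=z_1,\quad\alpha'-\beta'=z_2,\quad\alpha-\beta'=z_3,\quad\alpha'-\beta=z_4.
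\]
The four points are distinct, because the $z_\nu$ are nonzero and an unreleased element is not a hole. Take an arc $I$ for these four points from (\ref{eq:four}).

Take a Latin square of order $k-1$ whose symbols are the row indices other than $j$, with $i$ in the top left cell. Assign $\alpha'$ to that cell and independent random points of $I$ to the other cells. Each horizontal or vertical line of the square then specifies all entries of a column except entry $j$. Denote the vertical lines by $V_r$. Denote the horizontal lines by $H_r$, but replace $\alpha'$ by $\alpha$ in the first of them. Write $(H_r,\beta)$ for the column obtained by putting $\beta$ in row $j$, and similarly for the other combinations.

Consider the $2(k-1)$ columns $(H_r,\beta')$ and $(V_r,\beta)$. No pair of entries occurs in two of them. The only pairs without a random entry are $\alpha\beta'$ and $\alpha'\beta$, which give $\pm z_3$ and $\pm z_4$. Every other difference lies in $R$ and has a coefficient $\pm1$. Two such ordered differences differ either by a nonzero constant or by a form with a coefficient $\pm1$ or $\pm2$. A generic choice makes them all distinct and available. Open these $2(k-1)$ columns.

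Now add the columns $(H_r,\beta)$ and $(V_r,\beta')$. They contain the same pairs of entries as the opened columns, in the same rows, except that $\alpha\beta'$ and $\alpha'\beta$ are replaced by $\alpha\beta$ and $\alpha'\beta'$. So they fill $z_1,z_2$ and all the new holes other than $z_3,z_4$.
\end{IEEEproof}

\subsection{Removing All Holes}
\begin{IEEEproof}[Proof of Theorem \ref{th:cfr}]
Start from \textit{Lemma \ref{lem:almost}}. By releasing one pair if necessary, assume that the number of holes in each row pair is divisible by four. We remove four holes from every row pair in each round, keeping the hole sets symmetric.

In each row pair $(i,j)$, select four distinct holes $\pm z,\pm z'$, and put $\zeta=z+z'\ne0$. Choose columns $x^1,x^2,x^3$ with random entries in the arc $[0,\kappa^{-4})$, and put $x^4=-x^1-x^2-x^3$. For the row pair $(i,j)$, write
\[
e_\nu=x_i^\nu-x_j^\nu\quad(1\le\nu\le4),\qquad e=e_1+e_2.
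\]
All the $e_\nu$ lie in $R$. A generic choice makes the elements $\pm e_\nu$, over all row pairs, distinct and available. It also ensures that $e\notin\{0,\zeta,-\zeta\}$ in every row pair. Set the $\pm e_\nu$ aside.

Treat the row pairs in turn. Take an arc from (\ref{eq:four}) for the points $0,\zeta,e,\zeta+e$. Choose $t$ at random in it, and put
\[
t_1=t,\qquad t_2=\zeta-t,\qquad t_3=e-t,\qquad t_4=t-\zeta-e.
\]
These elements lie in $R$. The sum or difference of any two of them either has coefficient $\pm2$ in $t$ or is one of the nonzero constants $\pm\zeta$, $\pm e$, $\zeta\pm e$. A generic $t$ therefore makes the $\pm t_\nu$ distinct and available. Set them aside, and apply \textit{Lemma \ref{lem:move}} four times:
\[
(z,z')\to(t_1,t_2),\qquad(-z,-z')\to(t_3,t_4),\qquad(t_1,t_3)\to(e_1,e_2),\qquad(t_2,t_4)\to(e_3,e_4).
\]
Each move preserves the sum, as required. When all row pairs have been treated, add $x^1,\dots,x^4$. They fill the holes $e_1,\dots,e_4$ in every row pair, which ends the round.

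There are at most $\kappa^{-5}N$ rounds. Each has at most $2k^2$ moves and so releases at most $4k^5$ elements, including all those set aside. With \textit{Lemma \ref{lem:reserve}}, this verifies (\ref{eq:budget}). The process therefore ends in a packing with no holes.

For odd $N$, append the zero column and subtract row $0$ from all rows. The other $k-1$ rows are permutations of $\Z_N$, and so are their pairwise differences. By (\ref{eq:cfr}), $\tilde F(N)\ge k-1$.
\end{IEEEproof}

\begin{remark}
Rotate each row of a CFR on $N+1$ symbols so that a fixed symbol comes last, and delete that symbol. The result is a non-circular Florentine rectangle on $N$ symbols. Hence Florentine rectangles with at least $\exp(c\sqrt{\log N})$ rows exist for every large $N$, of either parity.
\end{remark}

\section{Optimal SCS Sets Derived from the Construction}
\begin{construction}\label{con:scs}
Take a packing with $K+1$ rows and no holes, and subtract row $0$ from all rows. Append the zero column. If $N$ is even, also append the column $(0,N/2,\dots,N/2)$. Rows $1,\dots,K$ are now permutations $g_1,\dots,g_K$ of $\Z_N$. Define
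\[
U^{i,a}=U[g_i,h^{i,a}],\qquad h^{i,a}_t=\omega_N^{at}\omega_L^{l_tg_i(t)},\qquad
\mathcal U^i=\{U^{i,a}:0\le a<N\}.
\]
\end{construction}

\begin{theorem}\label{th:scs}
Let $N$ be sufficiently large, and let $P>N$ and $\mathcal I$ be arbitrary. \textit{Construction \ref{con:scs}} gives $K\ge\exp(c\sqrt{\log N})$ sets, each of $N$ unimodular SCSs, with the following properties.
\begin{enumerate}
\item Each set has ZCZ width $N$, and so meets $MZ\le N^2$ with equality.
\item If $N$ is odd, every inter-set correlation has magnitude exactly $P$. Thus $\theta_c$ meets its lower bound.
\item If $N$ is even, then $\theta_c\le2P$. The magnitude is exactly $P$ at every shift $\tau\not\equiv0,N/2\pmod N$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
\textit{Theorem \ref{th:cfr}} gives the value of $K$. Within one set, the sum in (\ref{eq:corr}) is empty unless $N\mid\tau$. At $\tau=0$, the correlation is $P\sum_t\omega_N^{(a-a')t}$, which vanishes for $a\ne a'$. This proves 1).

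Let $i\ne j$. For odd $N$, the map $g_i-g_j$ takes each value once. For even $N$, it takes $0$ twice, omits $N/2$, and takes every other value once. Formula (\ref{eq:corr}) now gives 2) and 3).
\end{IEEEproof}

\begin{corollary}\label{cor:opt}
Let $P=N+1$, with $N$ odd and sufficiently large. The $K$ sequences $U^{i,0}$ take values in the $(N+1)$-th roots of unity, have $\theta_{\max}=N+1$, and satisfy
\[
1\le\frac{\theta_{\max}}{\theta_{opti}}\le\sqrt{\frac K{K-1}}=1+O\bigl(e^{-c\sqrt{\log N}}\bigr).
\]
In particular, the family is asymptotically optimal as $N\to\infty$ through all odd integers.
\end{corollary}
\begin{IEEEproof}
The entries are $\omega_L^{l_t(g_i(t)+n)}$ with $N\mid g_i(t)+n$, so they are $P$-th roots of unity. An out-of-phase autocorrelation is either zero or $P\sum_t\omega_P^{-l_td}$ with $P\nmid d$. This sum runs over all residues modulo $P$ but one, so the autocorrelation has magnitude $P$. Now use \textit{Theorem \ref{th:scs}} and (\ref{eq:bounds}).
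\end{IEEEproof}

\begin{remark}
Suppose that $l_{N-1}-l_0<P/2$. By \textit{Theorem \ref{th:upper}} and the construction of \cite{ye}, the maximum number of unimodular SCS sets with optimal inter-set correlation is exactly $\tilde F(N)$. For even $N$ and prime $P$, any two such sets have $\theta_c\ge2P\cos(\pi/2P)$. So the factor two in \textit{Theorem \ref{th:scs}} cannot be replaced by a smaller constant.
\end{remark}

\section{Conclusions}
For every large odd $N$, there are at least $\exp(c\sqrt{\log N})$ optimal ZCZ SCS sets with optimal inter-set correlation. The growth hypothesis in \cite[Theorem 4]{ye} therefore holds along all odd orders. For even $N$, the same number of sets is attained with a factor two in correlation, which is asymptotically necessary for some spectral constraints.

The result is asymptotic: our constant $c$ is very small, and the proof improves no entry in the tables of small CFRs. We have not determined the order of $\tilde F(N)$, and in particular have not proved a bound $N^{c}$. Such a bound would follow from a version of \textit{Theorem \ref{th:frame}} with $m$ polynomial in $q$, since every other step has polynomial cost. We also leave open whether two unimodular SCSs can have optimal cross-correlation when $N$ is even and $P=N+1$.

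\begin{thebibliography}{99}
\bibitem{tsai} L.-S. Tsai, W.-H. Chung and D.-S. Shiu, ``Lower bounds on the correlation property for OFDM sequences with spectral-null constraints,'' \emph{IEEE Trans. Wireless Commun.}, vol. 10, 2011.
\bibitem{liu} Z. Liu, Y. L. Guan, U. Parampalli and S. Hu, ``Spectrally-constrained sequences: Bounds and constructions,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{tian} L. Tian, C. Xu and Y. Li, ``A family of single-channel spectrally-null-constrained sequences with low correlation,'' \emph{IEEE Signal Process. Lett.}, vol. 27, 2020.
\bibitem{ye} Z. Ye, Z. Zhou, Z. Liu, X. Tang and P. Fan, ``New spectrally constrained sequence sets with optimal periodic cross-correlation,'' arXiv:2209.12755.
\bibitem{song} H.-Y. Song, ``The existence of circular Florentine arrays,'' \emph{Comput. Math. Appl.}, vol. 39, 2000.
\bibitem{wang} Z. Wang, Z. Yang, Y. Yang, A. R. Adhikary and K. Feng, ``Asymptotically optimal aperiodic Doppler resilient complementary sequence sets via generalized quasi-Florentine rectangles,'' arXiv:2602.06045.
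\bibitem{ge} G. Ge, ``On $(g,4;1)$-difference matrices,'' \emph{Discrete Math.}, vol. 301, 2005.
\bibitem{evans} A. B. Evans, \emph{Orthogonal Latin Squares Based on Groups}. Springer, 2018.
\bibitem{chee} Y. M. Chee, ``A $G$-invariant Erd\H{o}s--Hanani theorem with applications to optical orthogonal and constant-weight codes,'' arXiv:2610.10973.
\bibitem{keevash} P. Keevash, ``A short proof of the existence of designs,'' arXiv:2411.18291.
\bibitem{dkp} M. Delcourt, T. Kelly and L. Postle, ``Thresholds for $(n,q,2)$-Steiner systems via refined absorption,'' arXiv:2402.17858, Lemma 5.1.
\bibitem{jung} D. Jungnickel, ``Composition theorems for difference families and regular planes,'' \emph{Discrete Math.}, vol. 23, 1978.
\bibitem{wilson} R. M. Wilson, ``Concerning the number of mutually orthogonal Latin squares,'' \emph{Discrete Math.}, vol. 9, 1974.
\bibitem{zv} D. Zhang and S. A. Vinterbo, ``A new family of perfect polyphase sequences with low cross-correlation,'' arXiv:2308.04837.
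\bibitem{singer} J. Singer, ``A theorem in finite projective geometry and some applications to number theory,'' \emph{Trans. Amer. Math. Soc.}, vol. 43, 1938.
\bibitem{bhp} R. C. Baker, G. Harman and J. Pintz, ``The difference between consecutive primes, II,'' \emph{Proc. London Math. Soc.}, vol. 83, 2001.
\bibitem{ces} S. Chowla, P. Erd\H{o}s and E. G. Straus, ``On the maximal number of pairwise orthogonal Latin squares of a given order,'' \emph{Canad. J. Math.}, vol. 12, 1960.
\end{thebibliography}
\end{document}
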